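\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Quasisymmetries of thin carpet Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{{\mathbb C}}
\newcommand\hC{\widehat{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\D{{\mathbb D}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\Hp{{\mathbb H}}
\newcommand\Ju{\mathcal J}
\newcommand\Ho{\mathcal H}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\area{\operatorname{area}}
\newcommand\osc{\operatorname{osc}}
\newcommand\im{\operatorname{Im}}
\newcommand\sub{\subseteq}
\newcommand\eps{\epsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Call a Sierpi\'nski carpet thin if it has area zero and the diameters of its complementary components are square-summable. Let $f$ be a rational map without Siegel disks whose Julia set is a thin carpet. We prove that a quasisymmetric map $\xi$ of this set onto the Julia set of any rational map $g$ satisfies an equation $g^{m+k}\circ\xi=g^m\circ\xi\circ f^n$, and that the group of quasisymmetries is finite. (If $f$ has a parabolic cycle, we consider the maps that extend quasiconformally to the sphere.) If the critical points of $f$ and $g$ in the Fatou sets have finite orbits, then $\xi$ is a M\"obius transformation. The results cover all carpet Julia sets of semi-hyperbolic, geometrically finite, and Collet--Eckmann maps.
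\end{abstract}

\maketitle

\section{Introduction}

\noindent
A compact set $S\sub\hC$ with empty interior is a \emph{Sierpi\'nski carpet}, or \emph{carpet}, if the components of its complement form an infinite sequence of Jordan regions with disjoint closures and with diameters tending to $0$. We call these regions the \emph{holes} of $S$, and their boundaries the \emph{peripheral circles}. Any two carpets are homeomorphic, and a homeomorphism between them extends to the sphere \cite{Wh}.

Quasisymmetric maps are far more restricted. Bonk, Lyubich, and Merenkov \cite{BLM} proved that a quasisymmetric map between carpet Julia sets of postcritically-finite rational maps is a M\"obius transformation. We show that this rigidity does not require any control of the critical orbits in the Julia sets. It follows from two geometric properties of one of the two carpets.

\subsection{Statement of main results}
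We say that a carpet $S$ is \emph{thin} if
\[
\area(S)=0\qquad\text{and}\qquad \sum_W\diam(W)^2<\infty ,
\]
where $W$ runs over the holes of $S$. All rational maps have degree at least $2$, and $\Ju(f)$ is the Julia set of $f$. A rational map is \emph{centered} if each of its critical points in the Fatou set has a finite orbit. M\"obius transformations may reverse orientation.

\begin{theorem}\label{T:Mob}
Let $f$ and $g$ be centered rational maps. Suppose that $f$ has no Siegel disks and that $\Ju(f)$ is a thin carpet. Then every quasisymmetric homeomorphism of $\Ju(f)$ onto $\Ju(g)$ is the restriction of a M\"obius transformation.
\end{theorem}

Maps that are not centered can have quasiconformal deformations supported in the Fatou set, and then this conclusion fails. Even so, a quasisymmetric map has to respect the dynamics.

\begin{theorem}\label{T:Rel}
Let $f$ be a rational map without Siegel disks such that $\Ju(f)$ is a thin carpet, let $g$ be any rational map, and let $\xi\colon\Ju(f)\to\Ju(g)$ be a quasisymmetric homeomorphism. If $f$ has a parabolic cycle, assume also that $\xi$ or $\overline\xi$ extends to a quasiconformal map of $\hC$. Then $g$ has no Siegel disks, and there are $m,k,n\in\N$ such that
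\begin{equation}\label{eq:rel}
g^{m+k}\circ\xi=g^m\circ\xi\circ f^n\quad\text{on }\Ju(f).
\end{equation}
\end{theorem}

\begin{corollary}\label{C:Fin}
For $f$ as in Theorem~\ref{T:Rel}, the homeomorphisms $\xi$ of $\Ju(f)$ onto itself that satisfy the hypotheses of that theorem form a finite group. In particular, no quasiconformal map of $\hC$ takes $\Ju(f)$ to the limit set of a Kleinian group.
\end{corollary}

The next theorem describes the scope of these results. A rational map $f$ is \emph{topological Collet--Eckmann} if there are $r>0$ and $\lambda>1$ such that, for all $x\in\Ju(f)$ and $n\in\N$, each component of $f^{-n}(B(x,r))$ has diameter at most $\lambda^{-n}$. This is one of several equivalent definitions, and it is satisfied by Collet--Eckmann maps \cite{PRS}.

\begin{theorem}\label{T:Thin}
Let $f$ be a rational map whose Julia set is a carpet. In each of the following cases $f$ has no Siegel disks and $\Ju(f)$ is thin:
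\begin{itemize}
\item[(i)] $f$ is topological Collet--Eckmann;
\item[(ii)] no critical point in $\Ju(f)$ is recurrent (parabolic cycles are allowed);
\item[(iii)] $\Ju(f)$ has area zero, and no peripheral circle meets the $\omega$-limit set of a recurrent critical point.
\end{itemize}
\end{theorem}

Case (ii) contains all semi-hyperbolic and all geometrically finite maps. In case (i), recurrent critical points may accumulate on peripheral circles. Case (iii) puts no restriction on Cremer points or renormalization away from these circles.

Theorem~\ref{T:Mob} has a local form. Call a domain $D\sub\hC$ \emph{saturated} for $f$ if it contains each closed hole of $\Ju(f)$ that it meets.

\begin{theorem}\label{T:Loc}
Let $f$ and $g$ be as in Theorem~\ref{T:Mob}, with $\Ju(g)$ a carpet. Let $\xi$ be an orientation-preserving homeomorphism of a saturated domain $D$ onto a domain in $\hC$, with $\xi^{-1}(\Ju(g))=D\cap\Ju(f)$. If $\xi$ is locally quasisymmetric on $D\cap\Ju(f)$, then it agrees there with a conformal map of $D$.
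\end{theorem}

One would like to have these results for all carpet Julia sets, and we do not prove this. An invariant line field on $\Ju(f)$ would violate the conclusion of Theorem~\ref{T:Mob}. So removing the area hypothesis from that theorem would settle the invariant line field conjecture for the maps concerned. We do not know whether square-summability, the absence of Siegel disks, or the extension hypothesis in the parabolic case can be dropped.

\subsection{Previous rigidity results}
The strongest earlier extension of \cite[Theorem~1.4]{BLM} that we know of is due to Qiu, Yang, and Zeng.

\begin{theorem}[{\cite[Theorems~1.4 and 1.5]{QYZ}}]\label{T:QYZ}
Let $f$ be semi-hyperbolic with a carpet Julia set, and suppose that the $\omega$-limit sets of its critical points miss all peripheral circles. Then the group of quasisymmetries of $\Ju(f)$ is finite. If $f$ and $g$ are centered, then every quasisymmetric map of $\Ju(f)$ onto $\Ju(g)$ is the restriction of a M\"obius transformation.
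\end{theorem}

Both \cite{BLM} and \cite{QYZ} pass to a round carpet by Bonk's theorem \cite{Bo}, and then use Merenkov's theory of Schottky maps \cite{Me1}. This requires uniform quasicircles, uniform relative separation, and local porosity. Separation fails for a semi-hyperbolic map as soon as a critical orbit accumulates on a peripheral circle, and a parabolic carpet is not quasisymmetric to any round one; see \cite[Section~1.2]{QYZ}. We need none of the three properties. Theorem~\ref{T:QYZ} follows from case (ii) of Theorem~\ref{T:Thin} together with Theorem~\ref{T:Mob} and Corollary~\ref{C:Fin}.

Recent work extends \cite{BLM} in other directions within the postcritically-finite class. Merenkov and Shen \cite{MS} treat quasiregular maps, Merenkov \cite{Me2} distinguishes Julia sets from limit sets locally, and Gao, Yang, and Zeng \cite{GYZ} treat Julia sets of McMullen maps that need not be carpets. For contrasting flexibility results see \cite{LMM}. Carpets with square-summable diameters are the setting of Ntalampekos's uniformization theorem \cite{Nt}, which we do not use.

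\subsection{Main techniques and an outline of the proofs}
As in \cite{BLM}, whose scheme goes back to Levin \cite{Le}, we rescale $\xi$ by the two dynamical systems and show that two of the rescaled maps coincide. We do this only along peripheral circles. There the dynamics, seen from outside the hole, is always expanding (Lemma~\ref{L:Ext}).

The main step is Theorem~\ref{T:Disc}: a local quasisymmetry that is close to the identity on an arc of a peripheral circle is the identity on a subarc. We work at the scale of the displacement, an idea taken from \cite[Theorem~4.1]{Me1}. We then apply a length--area inequality to iterates of the map. This inequality puts weights on the holes, in the manner of Schramm \cite{Sch} and Bonk and Merenkov \cite{BM}, and its constants do not depend on the distortion of the map. It first produces a periodic hole, and then shows that a periodic hole is incompatible with any motion along the circle.

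It follows that $\xi$ is a rotation on each peripheral circle in suitable angle coordinates (Proposition~\ref{P:Circ}). For centered maps this gives a conformal extension. In general we change the conformal structure in the holes (Proposition~\ref{P:Conf}) and spread \eqref{eq:rel} from one circle to the whole carpet by the identity theorem.

\section{Quasisymmetric maps on sets of area zero}

\noindent
An embedding $\zeta$ is \emph{$\eta$-quasisymmetric}, for a homeomorphism $\eta$ of $[0,\infty)$, if
\[
|\zeta(x)-\zeta(y)|\le\eta\big(|x-y|/|x-z|\big)\,|\zeta(x)-\zeta(z)|
\]
for all distinct $x,y,z$. On $\hC$ we use the chordal metric. A map is \emph{locally quasisymmetric} on a set if each point has a relative neighborhood on which it is quasisymmetric. We use \cite{AIM,He} for quasiconformal theory and \cite{CG,Mi} for complex dynamics. The next two lemmas are variants of the usual proof of absolute continuity on lines.

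\begin{lemma}\label{L:Null}
Let $Z\sub\C$ be a compact set of area zero and $\zeta\colon Z\to\C$ a quasisymmetric embedding. Then $\zeta(Z\cap L)$ has length zero for almost every horizontal and almost every vertical line $L$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_N$ be a maximal $\delta$-separated subset of $Z$. Since $Z$ has area zero, $N\delta^2\to0$ as $\delta\to0$. Put $s_i=\diam\zeta(Z\cap B(x_i,\delta))$. For $j\ne i$ we have $s_i\le2\eta(1)|\zeta(x_i)-\zeta(x_j)|$. So the disks $B(\zeta(x_i),s_i/(4\eta(1)))$ are disjoint, and $\sum s_i^2\le C$ with $C$ independent of $\delta$.

For a line $L$, add up the $s_i$ for which $B(x_i,\delta)$ meets $L$. The integral of this sum over all horizontal lines is $2\delta\sum s_i\le2\delta\sqrt{CN}$, which tends to $0$. Fatou's lemma gives the claim. Vertical lines are treated in the same way.
\end{proof}

\begin{lemma}\label{L:Rem}
Let $Z\sub\hC$ be a compact set of area zero, and let $\zeta$ be a homeomorphism between open subsets of $\hC$. If $\zeta$ is locally quasisymmetric on $Z$ and $K$-quasiconformal off $Z$, then it is $K$-quasiconformal.
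\end{lemma}

\begin{proof}
We work in local coordinates. Off $Z$ we have $\|D\zeta\|^2\le K\det D\zeta$, so $\|D\zeta\|$ is square-integrable on compact subsets of the domain. By Lemma~\ref{L:Null}, for segments $[a,b]$ on almost every horizontal or vertical line,
\[
|\zeta(a)-\zeta(b)|\le\int_{[a,b]\setminus Z}\|D\zeta\| .
\]
Hence $\zeta\in W^{1,2}_{\rm loc}$, and the distortion inequality holds almost everywhere.
\end{proof}

\section{Fatou components and their external maps}\label{S:Fatou}

\noindent
In this section $f$ is any rational map whose Julia set is a carpet. The \emph{holes of $f$} are its Fatou components. The image of a closed hole is a closed hole, its preimage is a finite union of closed holes, and no critical point lies on a peripheral circle \cite[Lemma~5.1]{BLM}. Every hole is eventually periodic, and only finitely many are periodic.

It suffices to prove our theorems for iterates of the given maps, so we assume that all periodic holes are fixed. A fixed hole is attracting (possibly superattracting), parabolic, or a Siegel disk.

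Let $V$ be a fixed attracting or parabolic hole, and let $d\ge2$ be the degree of $f$ on $V$. Let $\Phi\colon\overline\D\to\hC\setminus V$ be a homeomorphism that is conformal in $\D$, with $\Phi(0)\in\Ju(f)$. Near $\overline V$ the set $f^{-1}(\overline V)$ coincides with $\overline V$. Hence $F_0=\Phi^{-1}\circ f\circ\Phi$ extends by reflection to a holomorphic map near $\partial\D$. It preserves each side of $\partial\D$, and so restricts to a covering of $\partial\D$ of degree $d$ without critical points. This is the external map of \cite{DH}.

\begin{lemma}\label{L:Ext}
There are $c>0$ and $\lambda>1$ with $|(F_0^n)'|\ge c\lambda^n$ on $\partial\D$ for all $n$. If $V$ is attracting, then $\partial V$ is a quasicircle.
\end{lemma}

\begin{proof}
By Ma\~n\'e's theorem \cite[Theorem~A]{Ma1}, a $C^2$ covering of the circle of degree at least $2$ is expanding if it has no critical points and all its periodic points are repelling. Suppose that $x\in\partial\D$ has period $p$ and multiplier at most $1$. Then $x$ is attracting or parabolic. So there is an open sector with vertex $x$ on which the maps $F_0^{pn}$ stay near $x$ and converge to $x$. After shrinking the sector and reflecting it if necessary, we may assume that it lies in $\D$. Its image under $\Phi$ is then a connected subset of the Fatou set of $f$ that misses $V$ and has $\Phi(x)\in\partial V$ in its closure. This is impossible, because holes have disjoint closures.

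Since $F_0$ is expanding, an iterate of $f$ has a polynomial-like restriction with filled Julia set $\overline V$. If $V$ is attracting, this restriction is quasiconformally conjugate to a polynomial whose finite critical points all lie in the immediate basin of one attracting fixed point \cite{DH}. The Julia set of such a polynomial is a quasicircle \cite[Chapter~VI]{CG}.
\end{proof}

\subsection*{The half-plane model}
Passing to a further iterate, we assume that $|F_0'|\ge3$ on $\partial\D$ for every such $V$. Let $\Hp$ be the \emph{closed} upper half-plane, and put
\[
P(w)=\Phi(e^{2\pi iw}),\qquad X=P^{-1}(\Ju(f))\sub\Hp .
\]
The set $X$ is $1$-periodic and contains $\R$. We call the components of $\Hp\setminus X$ the \emph{holes of $X$}. The map $P$ sends each of them homeomorphically onto a hole of $f$ other than $V$.

After a rotation of $\D$, the map $F_0$ has a lift $F$ with $F(0)=0$ and $F(w+1)=F(w)+d$. On some strip $\Sigma=\{|\im w|<\eps_1\}$, $\eps_1<1$, the derivative $F'$ is bounded and $\operatorname{Re}F'\ge2$. So $F$ is univalent on $\Sigma$ and at least doubles the distance to $\R$. Thus all the maps $F^{-n}\colon\Sigma\to\Sigma$ are univalent, and $|(F^{-n})'|\le2^{-n}$. A point $w\in\Sigma$ lies in $X$ if and only if $F(w)$ does.

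The limit $\theta=\lim d^{-n}F^n$ is an increasing homeomorphism of $\R$ with
\[
\theta(x+1)=\theta(x)+1,\qquad\theta\circ F=d\cdot\theta .
\]
Let $W$ be a hole that first lands on $V$ after $\ell\ge0$ steps, and let $e$ be the degree of $f^\ell$ on $W$. On a thin strip along $\R$ we can lift $P$ to a map $P_W$ with $f^\ell\circ P_W=P$. It has period $e$ and parametrizes a one-sided neighborhood of $\partial W$. We define the \emph{angle coordinate}
\[
\theta_W\colon\partial W\to\R/\Z,\qquad \theta_W(P_W(x))=\theta(x)/e .
\]
Another choice of the lift changes $\theta_W$ by a rational constant.

\subsection*{The view from inside}
Suppose now that $f$ has no Siegel disks. The \emph{root} $R(W)$ of a hole $W$ is the first hole in the sequence $W,f(W),\dots$ that is fixed or contains a critical point. There are finitely many roots. The corresponding iterate is a homeomorphism $\pi_W\colon\overline W\to\overline{R(W)}$, conformal in $W$, and we choose the angle coordinates so that $\theta_W=\theta_{R(W)}\circ\pi_W$.

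For each root $R$ we identify $\overline R$ with $\overline\D$ by a Riemann map, and we call the resulting length on $\partial R$ \emph{conformal length}. We call $R$ attracting or parabolic according to the fixed hole on which it lands.

\begin{lemma}\label{L:In}
If $R$ is attracting, then $\theta_R$ is quasisymmetric with respect to conformal length. If $R$ is parabolic, then there is $a\in\R/\Z$ such that the conformal length $\lambda(\beta)$ of the arc between the angles $a$ and $a+\beta$ satisfies
\begin{equation}\label{eq:par}
\lambda(2\beta)/\lambda(\beta)\to1\quad\text{as }\beta\to0^\pm .
\end{equation}
In particular, $\theta_R$ is not quasisymmetric in this case.
\end{lemma}

\begin{proof}
The map from $R$ to the fixed hole $V$ is a finite Blaschke product, and is affine in the angle coordinates. So we may assume that $R=V$. Then $\theta_V$ conjugates a Blaschke product $b$ on the circle to multiplication by $d$.

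If $V$ is attracting, then $b$ is expanding, and a conjugacy between smooth expanding circle maps is quasisymmetric. If $V$ is parabolic, then the Denjoy--Wolff point of $b$ lies on the circle and has multiplier at most $1$. It is topologically repelling on the circle, so the multiplier equals $1$. Let $a$ be its angle. Then $\lambda(d\beta)/\lambda(\beta)\to1$, which implies \eqref{eq:par}.
\end{proof}

Finally, suppose that $f$ is also centered. Then all fixed holes are superattracting, and there are Riemann maps $\psi_W\colon\overline W\to\overline\D$ such that each $\psi_{f(W)}\circ f\circ\psi_W^{-1}$ is a power map. This is \cite[Lemmas~3.1--3.3]{BLM}, whose proofs involve only the critical points in the Fatou set; see also \cite[Section~4]{QYZ}. An orientation-preserving conjugacy of $z^d$ with itself on the circle is a rotation. Therefore
\begin{equation}\label{eq:Boe}
\psi_W=c_W\exp(-2\pi i\,\theta_W)\quad\text{on }\partial W,\qquad |c_W|=1 .
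\end{equation}

\section{Geometry of the holes}

\begin{proof}[Proof of Theorem~\ref{T:Thin}]
We put $\infty$ in a fixed hole and measure the other holes in the Euclidean metric.

\smallskip
{\em Part~I: cases {\rm(ii)} and {\rm(iii)}.} In case (ii) the Julia set is porous \cite{PU}, and so has area zero. It is therefore enough to treat (iii). We use two results of Ma\~n\'e \cite{Ma2}. First, the boundary of a Siegel disk lies in the $\omega$-limit set of a recurrent critical point; so there are no Siegel disks. Second, let $x\in\Ju(f)$ be neither a parabolic periodic point nor in such an $\omega$-limit set. Then there are a disk $\widehat B$ centered at $x$ and $N\in\N$ such that, for all $n$, the components of $f^{-n}(\widehat B)$ are small, simply connected, and mapped with degree at most $N$ (see also \cite[Section~2.3]{QYZ}).

Let $W_1$ be one of the finitely many holes that are not fixed but have a fixed image. The second result applies to each $x\in\partial W_1$. Let $B$ be the disk concentric with $\widehat B$ of half the radius, and choose a disk $B'\sub B\cap W_1$. A component $\Omega$ of $f^{-n}(B)$ has bounded hyperbolic diameter in the component of $f^{-n}(\widehat B)$ that contains it, because the degree is bounded. By the Schwarz lemma, $\Omega\cap f^{-n}(B')$ contains a hyperbolic disk of definite radius. So Koebe's theorem gives
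\[
\diam(\Omega)^2\le C\area(\Omega\cap f^{-n}(W_1)),
\]
with $C$ independent of $n$ and $\Omega$.

Cover $\partial W_1$ by finitely many arcs, each contained in one such disk $B$. If $f^n(W)=W_1$, then the degree of $f^n$ on $W$ is bounded, because the holes $W,\dots,f^n(W)$ are distinct. Thus $\partial W$ is a union of boundedly many lifts of the arcs. Each lift lies in a component $\Omega$, and each $\Omega$ contains at most $N$ lifts of a given arc. Summing over all these holes, we get
\[
\sum_W\diam(W)^2\le C'\sum_{n\ge0}\area(f^{-n}(W_1))<\infty,
\]
since the sets $f^{-n}(W_1)$ are disjoint. Every hole that is not fixed occurs for some $W_1$.

\smallskip
{\em Part~II: case {\rm(i)}.} Exponential shrinking excludes Siegel disks and parabolic cycles. The upper box dimension of $\Ju(f)$ is less than $2$ \cite{PR,PU}. So the $t$-neighborhood of $\Ju(f)$ has area $O(t^\eps)$ for some $\eps>0$.

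Fix a root $R$. By Lemma~\ref{L:Ext} it is a quasidisk, so a Riemann map $\rho\colon\D\to R$ is H\"older continuous. For a bounded hole $W$ with root $R$, put $\varphi_W=\pi_W^{-1}\circ\rho$. For $j\ge0$ let
\[
A_j=\{z\in\D:2^{-j-2}\le1-|z|\le2^{-j+1}\}.
\]
Estimating $\varphi_W'$ along radii by the mean value property gives
\[
\diam(W)\le C\sum_{j\ge0}\area(\varphi_W(A_j))^{1/2}.
\]
The points of $\rho(A_j)$ are exponentially close to $\Ju(f)$. Hence for some $c>0$ and all large $j$, their images under $f^{\lfloor cj\rfloor}$ are within distance $r$ of $\Ju(f)$. By exponential shrinking, all the sets $\varphi_W(A_j)$ lie within distance $\lambda^{-\lfloor cj\rfloor}$ of $\Ju(f)$. For fixed $j$ they are disjoint. So $\sum_W\area(\varphi_W(A_j))$ decays exponentially in $j$, and Minkowski's inequality gives $\sum_W\diam(W)^2<\infty$.
\end{proof}

From now on $f$ has no Siegel disks and $\Ju(f)$ is a thin carpet. Let $X$ be the half-plane model of a fixed hole; it has area zero. For $t\in\R$ we now write $B(t,s)$ for the half-disk $\{w\in\Hp:|w-t|<s\}$, and $\Ho(t,s)$ for the family of holes of $X$ that meet it.

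\begin{lemma}\label{L:Geo}
There are $r_0>0$ and $C_0\ge1$ such that the following hold for all $t\in\R$ and $0<s\le r_0$.
\begin{itemize}
\item[(a)] If $W\in\Ho(t,s)$, then $\overline W\sub B(t,C_0s)$.
\item[(b)] $\sum_{W\in\Ho(t,s)}\diam(W)^2\le C_0s^2$.
\item[(c)] For each $\eps>0$ there is $c>0$, independent of $t$ and $s$, such that the holes of diameter at most $cs$ contribute at most $\eps s^2$ to this sum.
\end{itemize}
\end{lemma}

\begin{proof}
Holes close to $\R$ are small. So we can choose $a<\eps_1/10$ such that all holes at distance less than $a$ from $\R$ have diameter less than $\eps_1/10$. Let $\Ho_0$ be the family of these holes.

We claim that the diameters in $\Ho_0/\Z$ are square-summable. Put $b=a/\sup_\Sigma|F'|$. The holes at distance in $[b,a)$ from $\R$ lie in a compact part of the open cylinder, where $P$ is bi-Lipschitz. So their contribution is finite. Every other hole in $\Ho_0$ has the form $F^{-n}(W)$ for one of them. The lengths of the intervals $F^{-n}([j,j+1])$, $0\le j<d^n$, are at most $2^{-n}$ and add up to $1$. By Koebe's theorem,
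\[
\sum_{j=0}^{d^n-1}\diam(F^{-n}(W+j))^2\le C\,2^{-n}\diam(W)^2 ,
\]
and the claim follows.

Let $r_0$ be small compared with $a$. Given $t$ and $s$, take the largest $n\ge0$ with $(F^n)'(t)s\le r_0$. On the disk of radius $\eps_1/2$ about $F^n(t)$, the map $F^{-n}$ has bounded distortion and derivative comparable to $s$. It takes $B(F^n(t),a)$ to a set that contains $B(t,s)$. So each hole in $\Ho(t,s)$ is the image of a hole in $\Ho(F^n(t),a)\sub\Ho_0$. All three statements now follow from the claim.
\end{proof}

By (a), the holes near $\R$ satisfy $\diam(W)\le4C_0\dist(W,\R)$.

\section{Local symmetries along a peripheral circle}

\noindent
A \emph{local symmetry} of $X$ is a homeomorphism $h\colon U\to U'$ between relatively open subsets of $\Hp$ with the following properties: $h(U\cap X)=U'\cap X$, the map $h$ takes $U\cap\R$ onto $U'\cap\R$ and is increasing there, and $h$ is quasisymmetric on $U\cap X$. Such a map takes each hole with closure in $U$ onto a hole. Inverses and compositions of local symmetries are local symmetries.

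We write $\osc(u,A)=\sup_Au-\inf_Au$. The constants in the next lemma do not depend on the distortion function of $h$.

\begin{lemma}\label{L:LA}
Let $M\ge1$ and $s\le r_0/2$, and let $h$ be a local symmetry defined on $B(t,2C_0s)$. Let $I\sub\R$ and $E$ be continua in $B(t,s)$ of diameter at least $s/M$.
\begin{itemize}
\item[(a)] If $u\colon\Hp\to\R$ is Lipschitz, $u=1$ on $h(I)$, and $u=0$ on $h(E)$, then
\[
\sum_{W\in\Ho(t,2s)}\diam(W)\osc(u,h(W))\ge\frac s{4M}.
\]
\item[(b)] If $\dist(h(I),h(E))\le r_0$, then $|h(I)|\ge\kappa\dist(h(I),h(E))$, where $\kappa>0$ depends only on $M$ and $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $S$ be the sum. Consider the horizontal and vertical segments $L$ that cross the rectangle $[t-s,t+s]\times[0,s]$. By Lemma~\ref{L:Null}, the set $u(h(L\cap X))$ has measure zero for almost every $L$. For such $L$, the length of the interval $u(h(L))$ is at most
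\[
\sigma(L)=\sum_{W\cap L\ne\emptyset}\osc(u,h(W)).
\]
The integral of $\sigma$ over either family of segments is at most $S$. Among the nonexceptional segments we can therefore find
\begin{itemize}
\item a vertical one that meets $I$ and has $\sigma\le MS/s$;
\item a horizontal one with $\sigma\le S/s$;
\item one that meets $E$ and has $\sigma\le2MS/s$, because one of the two projections of $E$ has length at least $s/(2M)$.
\end{itemize}
The union of the three is connected, and so $1\le4MS/s$.

(b) Put $a=|h(I)|$ and $b=\dist(h(I),h(E))$. We may assume that $b\ge2a$. Fix $y\in h(I)$, and let $u(w)$ be the function $\log(b/|w-y|)/\log(b/a)$ truncated to $[0,1]$. By Lemma~\ref{L:Geo}(a), if $u$ is not constant on a hole $W$, then $a/C_0\le\dist(W,y)<b$. Moreover,
\[
\osc(u,W)\le\frac{\diam(W)}{\dist(W,y)\log(b/a)} .
\]
Applying Lemma~\ref{L:Geo}(b) to each dyadic range of $\dist(W,y)$, we obtain $\sum_W\osc(u,W)^2\le C/\log(b/a)$. Since $h$ is injective on holes, part (a) and the Cauchy--Schwarz inequality give
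\[
\frac{s^2}{16M^2}\le4C_0s^2\cdot\frac C{\log(b/a)} .
\]
This bounds $b/a$.
\end{proof}

\begin{theorem}\label{T:Disc}
For each $\eta$ there is $\delta>0$ with the following property. Let $h$ be a local symmetry on $B(t_0,r)$, $r\le r_0$, that is $\eta$-quasisymmetric on $X$. If $|h(x)-x|\le\delta r$ for all real $x\in B(t_0,r)$, then $h(x)=x$ for all real $x$ with $|x-t_0|\le r/2$.
\end{theorem}

\begin{proof}
Put $\Lambda=1/(4\delta)$, and suppose that the conclusion fails.

\smallskip
{\em Step~I: choice of scale.} We claim that there is $t\in\R$ such that $\tau=|h(t)-t|>0$, $B(t,\Lambda\tau)\sub B(t_0,r)$, and
\begin{equation}\label{eq:disp}
|h(x)-x|\le2\tau\quad\text{for all real }x\in B(t,\Lambda\tau).
\end{equation}
Start with a point $t_1$, $|t_1-t_0|\le r/2$, whose displacement $\tau_1$ is positive. If \eqref{eq:disp} fails at $t_i$, pass to a point $t_{i+1}\in B(t_i,\Lambda\tau_i)$ with displacement $\tau_{i+1}>2\tau_i$. Since $\tau_i\le\delta r$, we have $\Lambda(\tau_1+\dots+\tau_i)<r/2$. So we never leave $B(t_0,r)$, and the process stops.

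If $\tau\le\rho<\Lambda\tau$ and $w\in X\cap B(t,\rho)$, then
\[
|h(w)-h(t)|\le\eta(1)|h(t+\rho)-h(t)|\le4\eta(1)\rho .
\]
Using Lemma~\ref{L:Geo}(a) for points in holes, we see that $h(B(t,\rho))\sub B(t,C(\eta)\rho)$ when $\tau\le\rho<\Lambda\tau/C_0$. Consequently, given any $N_0$, the following holds once $\Lambda$ is large in terms of $N_0$ and $\eta$. The iterates $h^n$, $n\le N_0$, are defined on $B(t,N_0\tau)$, take it into $B(t,\Lambda\tau)$, and move its real points by at most $2n\tau$. The number of iterates and the radii used below, in units of $\tau$, depend only on $X$. We choose $N_0$, and then $\delta$, accordingly.

\smallskip
{\em Step~II: a periodic hole.} Let $N\in\N$, to be specified, and put
\[
s=8N\tau,\qquad I=[t-\tfrac34s,\,t-\tfrac12s],\qquad E=[t+\tfrac12s,\,t+\tfrac34s].
\]
The function
\[
u(w)=\max\big\{0,\,1-\tfrac2s\dist(w,[t-s,t-\tfrac14s])\big\}
\]
is $(2/s)$-Lipschitz and supported in $B(t,2s)$. For $1\le n\le N$ it equals $1$ on $h^n(I)$ and $0$ on $h^n(E)$. So Lemma~\ref{L:LA}(a) with $M=4$ gives
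\begin{equation}\label{eq:pair}
\sum\diam(W)\diam(h^n(W))\ge s^2/32,
\end{equation}
where the sum is over the holes $W$ such that both $W$ and $h^n(W)$ belong to $\Ho(t,2s)$.

Let $\mathcal B$ be the set of holes in $\Ho(t,2s)$ of diameter greater than $cs$. By Lemma~\ref{L:Geo}(b), (c) and the Cauchy--Schwarz inequality, we can fix $c>0$, depending only on $X$, so that the terms of \eqref{eq:pair} with $W\notin\mathcal B$ or $h^n(W)\notin\mathcal B$ add up to less than $s^2/32$. Thus for each $n\le N$ there is a pair $(W,h^n(W))\in\mathcal B\times\mathcal B$.

Now $\#\mathcal B\le4C_0/c^2$, whatever the value of $N$. Fix $N>(4C_0/c^2)^2$. Then two values of $n$ give the same pair. Hence there are $W_*\in\mathcal B$ and $1\le p<N$ with $h^p(W_*)=W_*$. We have $\overline{W_*}\sub B(t,2C_0s)$ and $\dist(W_*,\R)\ge c's$, where $c'=c/(4C_0)$.

\smallskip
{\em Step~III: the contradiction.} Let $I_j$ be the interval with endpoints $h^{pj}(t)$ and $h^{p(j+1)}(t)$. Since $h$ is increasing, these intervals follow one another along $\R$, and $|I_0|\ge\tau$. By \eqref{eq:disp}, $|I_j|\le2p\tau\le s/4$.

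Apply Lemma~\ref{L:LA}(b) to the map $h^{pj}$ and the continua $I_0$ and $\overline{W_*}$, at the scale $2C_0s$. It gives $\kappa>0$, depending only on $X$, such that
\[
|I_j|\ge\kappa\dist(I_j,W_*)\qquad(0\le j\le N'),
\]
where $N'$ is any number fixed in advance. In particular, each of these intervals has length at least $\kappa c's$. So $\dist(I_{N'},W_*)\ge(N'\kappa c'-2C_0)s$, and therefore
\[
\tfrac14s\ge|I_{N'}|\ge\kappa(N'\kappa c'-2C_0)s .
\]
This is false for a sufficiently large $N'$ depending only on $X$.
\end{proof}

\begin{corollary}\label{C:UC}
Let $h$ be an increasing homeomorphism of $\R$ that extends to a local symmetry near each point. If $h$ is the identity on some nondegenerate interval, then it is the identity on $\R$.
\end{corollary}

\begin{proof}
Suppose that $h$ is the identity on $[t-r,t]$. We show that it is the identity near $t$; left endpoints are handled in the same way. By Theorem~\ref{T:Disc}, it suffices to prove that $h(x)-x=o(x-t)$ as $x\downarrow t$.

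If this fails, then after replacing $h$ by $h^{-1}$ if necessary, there are $c\in(0,1)$ and arbitrarily small $\sigma>0$ such that $x=t+\sigma$ satisfies $h(x)\le x-c\sigma$. Put $I=[h(x),x]$ and $E=[t-2\sigma,t-\sigma]$. The intervals $h^j(I)$ lie in $[t,x]$ and have disjoint interiors, while $h^j(E)=E$. Since $h(t)=t$, any given number of iterates is defined on $B(t,6C_0\sigma)$ when $\sigma$ is small. For these iterates, Lemma~\ref{L:LA}(b) with $s=3\sigma$ gives $|h^j(I)|\ge\kappa\sigma$, where $\kappa$ depends only on $c$ and $X$. Using more than $1/\kappa$ iterates, we get a contradiction.
\end{proof}

\section{A functional equation on the peripheral circles}

\noindent
Let $g$ be a rational map whose Julia set is a carpet, replaced by an iterate as in Section~\ref{S:Fatou}. An orientation-preserving homeomorphism $\xi\colon D\to D'$ between open subsets of $\hC$ is \emph{allowable} for $(f,g)$ if
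\begin{itemize}
\item $\xi^{-1}(\Ju(g))=D\cap\Ju(f)$, and $\xi$ is locally quasisymmetric on this set;
\item $\xi$ is quasiconformal, in case $f$ has a parabolic cycle.
\end{itemize}

\begin{proposition}\label{P:Circ}
Let $W$ and $W'$ be holes of $f$ and $g$, and let $\xi$ be an allowable map, defined near $\partial W$, with $\xi(\partial W)=\partial W'$. Then $W'$ does not land on a Siegel disk, and $\theta_{W'}\circ\xi-\theta_W$ is a rational constant. If $W$ is fixed, then \eqref{eq:rel} holds on $\partial W$ for some $m,k,n\in\N$.
\end{proposition}

\begin{proof}
Let $W$ land on the fixed hole $V$ with degree $e$. Let $W'$ land on the fixed hole $V'$ after $\ell'$ steps, with degree $e'$. Until Step~IV we assume that $V'$ is not a Siegel disk. We write $X,F,d,\theta$ for the model of $V$, and $\widetilde X,G,\tilde d,\tilde\theta$ for the model of $V'$.

\smallskip
{\em Step~I: lifting.} On a thin strip along $\R$, the map $\xi$ lifts to a homeomorphism $\hat\xi$ with
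\[
P_{W'}\circ\hat\xi=\xi\circ P_W,\qquad\hat\xi(w+e)=\hat\xi(w)+e' .
\]
It takes $X$ to $\widetilde X$, and it is locally quasisymmetric on $X$, including at real points. Indeed, if $\xi$ is quasiconformal, then $\hat\xi$ extends quasiconformally across $\R$ by reflection. Otherwise $V$ is attracting, and $\partial V$ is a quasicircle by Lemma~\ref{L:Ext}. The curve $\partial V'$ is locally a quasisymmetric image of $\partial V$, so it is a quasicircle too. Then both exterior Riemann maps are quasisymmetric, and the claim follows.

\smallskip
{\em Step~II: rescaling.} Fix $r\le r_0$ with $C_0r\le\eps_1/2$. Put $y=\hat\xi(0)$, and for large $i$ let
\[
s_i=\diam\hat\xi\big(F^{-i}(X\cap B(0,C_0r))\big).
\]
Then $s_i\to0$. Let $m_i$ be the largest integer for which $(G^{m_i})'(y)s_i$ does not exceed a small fixed constant. By Koebe's theorem, $G^{m_i}$ is univalent with bounded distortion on the disk of radius $2s_i$ about $y$, and expands it to a definite size. Define
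\[
h_i=G^{m_i}\circ\hat\xi\circ F^{-i}-j_i ,
\]
where $j_i\in\Z$ is chosen so that $h_i(0)\in[0,1)$. On $X\cap B(0,C_0r)$ these maps are uniformly quasisymmetric, and their images have diameters comparable to $1$.

By Lemma~\ref{L:Geo}(a), the image of a hole that meets $B(0,r)$ is bounded by a curve on which we have this control. Hence the $h_i$ are defined on all of $B(0,r)$, and there are $r_1,r_2>0$, independent of $i$, such that
\[
h_i(B(0,r_1))\sub B(h_i(0),r_2/2),\qquad B(h_i(0),r_2)\sub h_i(B(0,r)).
\]
By the Arzel\`a--Ascoli theorem, we can find $i<i'$ such that $h_i$ and $h_{i'}$ are as close as we like on $[-r,r]$. Then $h_i^{-1}\circ h_{i'}$ is a local symmetry of $X$ on $B(0,r_1)$. Its distortion function is independent of $i$ and $i'$, and its displacement on $\R$ is as small as we like. By Theorem~\ref{T:Disc}, it is the identity on an interval.

\smallskip
{\em Step~III: the equation.} The formula for $h_i$ defines a homeomorphism of all of $\R$, and $h_i^{-1}\circ h_{i'}$ extends to a local symmetry near each real point. By Corollary~\ref{C:UC}, we have $h_i=h_{i'}$ on $\R$. With $n=i'-i$, $m=m_i$, and $m'=m_{i'}$, this reads
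\begin{equation}\label{eq:lift}
G^{m'}\circ\hat\xi=G^m\circ\hat\xi\circ F^n+j\quad\text{on }\R,
\end{equation}
for some $j\in\Z$.

Write $(\tilde\theta\circ\hat\xi\circ\theta^{-1})(x)=(e'/e)x+\phi(x)$, where $\phi$ is periodic. Comparing the linear terms in \eqref{eq:lift} gives $\tilde d^{\,m'-m}=d^n$, and so $m'>m$. The remaining terms give
\[
\phi(x)=d^{-n}\phi(d^nx)+j\tilde d^{-m'} .
\]
The right-hand side is a contraction on bounded functions, and its fixed point is a rational constant. So $\phi$ equals this constant, which proves the statement about angles. If $W=V$, then \eqref{eq:lift} projects to $g^{m'+\ell'}\circ\xi=g^{m+\ell'}\circ\xi\circ f^n$ on $\partial V$. Composing with $g$ makes all exponents positive.

\smallskip
{\em Step~IV: Siegel disks.} Suppose that $V'$ is a Siegel disk. Then $g$ is injective near $\overline{V'}$. Since $g^{\ell'}$ is a covering near $\partial W'$, there is a conformal map $T$ near $\partial W'$ with $T(\partial W')=\partial W'$ and $g^{\ell'}\circ T=g\circ g^{\ell'}$. The map $\xi^{-1}\circ T\circ\xi$ is allowable for $(f,f)$ near $\partial W$. By Steps I--III it is a rational rotation of $\partial W$, and so has finite order there. Then an iterate of $g$ is the identity on $\partial V'$, which is absurd.
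\end{proof}

\section{A conformal structure on the holes}

\noindent
Collapsing each closed hole of $f$ to a point gives a quotient map $q$ of $\hC$ onto a topological sphere, by Moore's theorem \cite{Mo}. The saturated domains are the preimages of the domains in this sphere. In particular, each fiber of $q$ has a basis of saturated neighborhoods.

\begin{proposition}\label{P:Conf}
Let $h$ be allowable for $(f,f)$ on a saturated domain $D$. Then there are a quasiconformal map $\psi$ of $\hC$ and a conformal map $H$ on $\psi(D)$ such that $\psi\circ h=H\circ\psi$ on $D\cap\Ju(f)$.
\end{proposition}

\begin{proof}
If $W\sub D$ is a hole, then so is $h(W)$. By Proposition~\ref{P:Circ}, the map
\[
a_W=\pi_{h(W)}\circ h\circ\pi_W^{-1}\colon\partial R(W)\to\partial R(h(W))
\]
is a rational rotation in the angle coordinates. We first construct homeomorphisms $\chi_R\colon\partial R\to\R/\Z$, one for each root, that are quasisymmetric with respect to conformal length and turn all the maps $a_W$ into rotations. For attracting roots we take $\chi_R=\theta_R$, by Lemma~\ref{L:In}.

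If there are parabolic roots, then $h$ is $K$-quasiconformal for some $K$, and each $a_W$ extends to a $K$-quasiconformal map between the roots. By Lemma~\ref{L:In}, the two roots have the same type.

We claim that only finitely many distinct maps $a_W$ occur between parabolic roots. Otherwise, by forming maps $a_W^{-1}\circ a_{W'}$, we find a parabolic root $R$ and a sequence of numbers $\beta\to0$, $\beta>0$, such that the rotations of $\partial R$ by $\pm\beta$ have $K^2$-quasiconformal extensions. These rotations tend to the identity, so they are uniformly quasisymmetric. Measure angles from the point $a$ of Lemma~\ref{L:In}.

The rotation by $-\beta$ takes the adjacent arcs $[0,\beta]$ and $[\beta,2\beta]$ to $[-\beta,0]$ and $[0,\beta]$. By \eqref{eq:par}, the length of the second arc is negligible compared with that of the first. Hence $\lambda(\beta)/\lambda(-\beta)\to0$. The same argument for the rotation by $\beta$ and the arcs $[-2\beta,-\beta]$ and $[-\beta,0]$ gives $\lambda(-\beta)/\lambda(\beta)\to0$. This contradiction proves the claim.

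The angles are rational. So these finitely many maps, their inverses, and the identities generate a finite groupoid of quasisymmetric maps between the boundaries of parabolic roots. For such a root $R$, add up the pullbacks of conformal length under all elements of the groupoid with source $\partial R$, and normalize the sum to have mass $1$. The resulting measures are doubling and are preserved by the groupoid. We take their distribution functions as the maps $\chi_R$.

Identify $\R/\Z$ with $\partial\D$ so that the maps $\chi_R$ preserve boundary orientation. Extend them to homeomorphisms $\overline R\to\overline\D$ that are quasiconformal in $R$, and put $\chi_W=\chi_{R(W)}\circ\pi_W$. There are only finitely many roots. So there is a quasiconformal map $\psi$ of $\hC$ that has the same Beltrami coefficient as $\chi_W$ on each hole $W$.

On each hole $W\sub D$, replace $h$ by the map $\chi_{h(W)}^{-1}\circ(\text{rotation})\circ\chi_W$ with the same boundary values. Since the diameters of the holes tend to $0$, this gives a homeomorphism $\tilde h$ on $D$. It is quasiconformal by Lemma~\ref{L:Rem}. The quasiconformal map $H=\psi\circ\tilde h\circ\psi^{-1}$ is conformal off the null set $\psi(\Ju(f))$, and hence conformal.
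\end{proof}

\section{Proofs of the main results}

\noindent
A homeomorphism $\xi\colon\Ju(f)\to\Ju(g)$ extends to a homeomorphism of $\hC$, and $\Ju(g)$ is a carpet. Conjugating $g$ by $z\mapsto\overline z$ if necessary, we may assume that the extension preserves orientation. In the parabolic case we use the given quasiconformal extension. So in Theorems~\ref{T:Mob} and \ref{T:Rel} we may assume that $\xi$ is allowable on $\hC$.

\begin{proof}[Proof of Theorems~\ref{T:Mob} and \ref{T:Loc}]
A centered map has no parabolic cycles, so $\xi$ is allowable on $D$; in Theorem~\ref{T:Mob} we take $D=\hC$. The domain $\xi(D)$ is saturated for $g$ and meets $\Ju(g)$. It therefore contains an iterated preimage of each hole of $g$, and Proposition~\ref{P:Circ} shows that $g$ has no Siegel disks.

By the same proposition and \eqref{eq:Boe}, for each hole $W\sub D$ the map $\xi|_{\partial W}$ is a rotation in the coordinates $\psi_W$ and $\psi_{\xi(W)}$. So it extends conformally to $W$. These extensions and $\xi|_{D\cap\Ju(f)}$ together form a homeomorphism on $D$, which is conformal by Lemma~\ref{L:Rem}. If $D=\hC$, it is a M\"obius transformation.
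\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Rel}]
By Proposition~\ref{P:Circ}, $g$ has no Siegel disks. Let $V$ be a fixed hole of $f$. The same proposition gives $m,k,n\in\N$ such that the branched coverings
\[
A=g^{m+k}\circ\xi,\qquad B=g^m\circ\xi\circ f^n
\]
agree on $\partial V$. They have finitely many critical points, and none of them lies on a peripheral circle. Let $O$ be the open set of those points in $q(\hC)$ that have a neighborhood $U$ with $A=B$ on $\Ju(f)\cap q^{-1}(U)$.

\smallskip
{\em Step~I: $O$ is not empty.} The maps $A$ and $B$ are local homeomorphisms along $\partial V$. So near $\partial V$ there is a homeomorphism $h$ that is the identity on $\partial V$ and satisfies $B\circ h=A$. Keep $h$ outside $V$, and define it to be the identity in $V$. This gives an allowable map for $(f,f)$ on a saturated domain $D\supseteq\overline V$; in the parabolic case it is quasiconformal by Lemma~\ref{L:Rem}. The conformal map $H$ of Proposition~\ref{P:Conf} is the identity on $\psi(\partial V)$, and hence everywhere. So $A=B$ on $D\cap\Ju(f)$.

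\smallskip
{\em Step~II: continuation.} Let $x\in\overline O$, and suppose that the fiber $Y=q^{-1}(x)$ contains no critical point of $A$ or $B$. Then both maps are injective near $Y$. By continuity they agree at some point of $Y\cap\Ju(f)$. Either both $A(Y)$ and $B(Y)$ are points or both are closed holes, and so $A(Y)=B(Y)$.

Thus $h=B^{-1}\circ A$ is an allowable map on a saturated domain $D\supseteq Y$. It is the identity on the nonempty set $\Ju(f)\cap q^{-1}(O)\cap D$, which is relatively open in $\Ju(f)$. By Proposition~\ref{P:Conf} and the identity theorem, it is the identity on $D\cap\Ju(f)$. Hence $x\in O$.

So $O$ has a finite boundary. A finite set does not separate a sphere, and therefore $O$ contains all but finitely many points. By continuity, $A=B$ on $\Ju(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Fin}]
It is enough to show that the subgroup $\Gamma$ of orientation-preserving elements is finite.

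For a hole $W$, let $\deg_j(W)$ be the degree of $f^j$ on $\partial W$. Let $\mathcal G(V)$ be the family of holes that land on the fixed hole $V$, and let $d_V$ be the degree of $f$ on $V$. If $W\in\mathcal G(V)$ first lands after $\ell$ steps with degree $e$, then for $j\ge\ell$ we have
\[
\deg_j(W)=c(W)\,d_V^{\,j},\qquad\text{where }c(W)=e\,d_V^{-\ell}.
\]
The numbers $e$ are bounded, and $d_V\ge2$. So for each $t>0$ only finitely many holes satisfy $c(W)\ge t$.

Let $\gamma\in\Gamma$. Theorem~\ref{T:Rel} gives $f^{m+k}\circ\gamma=f^m\circ\gamma\circ f^n$ on $\Ju(f)$, and counting preimages shows that $k=n$. By induction,
\[
f^{m+jn}\circ\gamma=f^m\circ\gamma\circ f^{jn}\qquad(j\in\N).
\]
For $W\in\mathcal G(V)$ and all large $j$, it follows that
\[
f^{m+jn}(\gamma(W))=f^m(\gamma(V)),\qquad \deg_{m+jn}(\gamma(W))=\deg_m(\gamma(V))\deg_{jn}(W).
\]
The first identity, together with its analog for $\gamma^{-1}$, shows that $\gamma$ maps $\mathcal G(V)$ bijectively onto some $\mathcal G(V')$. The second shows that $d_{V'}=d_V$ and that $c(\gamma(W))/c(W)$ is constant on $\mathcal G(V)$. Divide $c$ on each family $\mathcal G(V)$ by its maximum there. The resulting function is $\Gamma$-invariant and has finite level sets. So every hole has a finite $\Gamma$-orbit.

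The elements that preserve three given holes therefore form a subgroup of finite index. By Proposition~\ref{P:Conf} with $D=\hC$, such an element is conjugate on $\Ju(f)$ to an orientation-preserving M\"obius transformation. This transformation preserves three disjoint closed Jordan regions, so it has three fixed points and is the identity. Thus $\Gamma$ is finite.

Finally, a Kleinian group whose limit set is a carpet is infinite, and acts faithfully on that set by M\"obius transformations. This gives the last statement.
\end{proof}

\begin{thebibliography}{LMM}

\bibitem[AIM]{AIM} K.~Astala, T.~Iwaniec, G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ.\ Press, 2009.

\bibitem[Bo]{Bo} M.~Bonk, \emph{Uniformization of Sierpi\'nski carpets in the plane}, Invent.\ Math.\ 186 (2011), 559--665.

\bibitem[BLM]{BLM} M.~Bonk, M.~Lyubich, S.~Merenkov, \emph{Quasisymmetries of Sierpi\'nski carpet Julia sets}, Adv.\ Math.\ 301 (2016), 383--422; arXiv:1403.0392.

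\bibitem[BM]{BM} M.~Bonk, S.~Merenkov, \emph{Quasisymmetric rigidity of square Sierpi\'nski carpets}, Ann.\ of Math.\ (2) 177 (2013), 591--643.

\bibitem[CG]{CG} L.~Carleson, T.~W.~Gamelin, \emph{Complex dynamics}, Springer, 1993.

\bibitem[DH]{DH} A.~Douady, J.~H.~Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) 18 (1985), 287--343.

\bibitem[GYZ]{GYZ} Y.~Gao, L.~Yang, J.~Zeng, \emph{Rigidity of McMullen Julia sets}, arXiv:2606.24520.

\bibitem[He]{He} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem[Le]{Le} G.~M.~Levin, \emph{Symmetries on Julia sets}, Math.\ Notes 48 (1990), 1126--1131.

\bibitem[LMM]{LMM} Y.~Luo, M.~Mj, S.~Mukherjee, \emph{Universality of the Basilica}, arXiv:2601.13553.

\bibitem[Ma1]{Ma1} R.~Ma\~n\'e, \emph{Hyperbolicity, sinks and measure in one-dimensional dynamics}, Comm.\ Math.\ Phys.\ 100 (1985), 495--524; erratum, 112 (1987), 721--724.

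\bibitem[Ma2]{Ma2} R.~Ma\~n\'e, \emph{On a theorem of Fatou}, Bol.\ Soc.\ Brasil.\ Mat.\ 24 (1993), 1--11.

\bibitem[Me1]{Me1} S.~Merenkov, \emph{Local rigidity of Schottky maps}, Proc.\ Amer.\ Math.\ Soc.\ 142 (2014), 4321--4332.

\bibitem[Me2]{Me2} S.~Merenkov, \emph{On locally distinguishing Sierpi\'nski dynamical systems}, arXiv:2606.18505.

\bibitem[MS]{MS} S.~Merenkov, L.~Shen, \emph{Quasiregular maps of Sierpi\'nski carpet Julia sets}, arXiv:2601.18109.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ.\ Press, 2006.

\bibitem[Mo]{Mo} R.~L.~Moore, \emph{Concerning upper semi-continuous collections of continua}, Trans.\ Amer.\ Math.\ Soc.\ 27 (1925), 416--428.

\bibitem[Nt]{Nt} D.~Ntalampekos, \emph{Conformal uniformization of planar packings by disk packings}, Adv.\ Math.\ 428 (2023), 109159.

\bibitem[PRS]{PRS} F.~Przytycki, J.~Rivera-Letelier, S.~Smirnov, \emph{Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps}, Invent.\ Math.\ 151 (2003), 29--63.

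\bibitem[PR]{PR} F.~Przytycki, S.~Rohde, \emph{Porosity of Collet--Eckmann Julia sets}, Fund.\ Math.\ 155 (1998), 189--199.

\bibitem[PU]{PU} F.~Przytycki, M.~Urba\'nski, \emph{Porosity of Julia sets of non-recurrent and parabolic Collet--Eckmann rational functions}, Ann.\ Acad.\ Sci.\ Fenn.\ Math.\ 26 (2001), 125--154.

\bibitem[QYZ]{QYZ} W.~Qiu, F.~Yang, J.~Zeng, \emph{Quasisymmetric geometry of Sierpi\'nski carpet Julia sets}, Fund.\ Math.\ 244 (2019), 73--107; arXiv:1403.2297.

\bibitem[Sch]{Sch} O.~Schramm, \emph{Transboundary extremal length}, J.\ Anal.\ Math.\ 66 (1995), 307--329.

\bibitem[Wh]{Wh} G.~T.~Whyburn, \emph{Topological characterization of the Sierpi\'nski curve}, Fund.\ Math.\ 45 (1958), 320--324.

\end{thebibliography}

\end{document}
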